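\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\numberwithin{equation}{section}

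\begin{document}
\title{Maillet type theorem for nonlinear totally characteristic equations without the Poincar\'e condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study formal solutions of a holomorphic equation
$(t\partial_t)^mu=F(t,x,\{(t\partial_t)^j\partial_x^\alpha u\}_{j+\alpha\le m,\,j<m})$
of totally characteristic type. Lastra and Tahara found their Gevrey orders under a generalized Poincar\'e condition, which forbids positive characteristic roots. We prove that the same orders, and convergence in the regular singular case, persist when such roots are present. It suffices that the divisors have a polynomial lower bound, that the positive roots are simple, and that those on a side of slope $-1$ are Bruno numbers. Simplicity is shown to be necessary, and the Bruno condition cannot be weakened. For indicial polynomials with algebraic coefficients this yields a necessary and sufficient condition.
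\end{abstract}

\section{Introduction}

Maillet's theorem \cite{Ma} says that a power series which formally solves an algebraic ordinary differential equation diverges at most at a Gevrey rate. Lastra and Tahara \cite{LT} proved a theorem of this kind, with explicit orders, for nonlinear totally characteristic partial differential equations without small divisors. In this paper we treat the case with small divisors.

Our notation is as follows. We put $\BN=\{0,1,\dots\}$, $\BN^*=\BN\setminus\{0\}$, $\ii=\sqrt{-1}$, $[y]_+=\max\{y,0\}$ and $[l]_\alpha=l(l-1)\cdots(l-\alpha+1)$. For $m\in\BN^*$ let $I_m=\{(j,\alpha)\in\BN^2;\ j+\alpha\le m,\ j<m\}$. We write $\theta_t=t\partial_t$, $\theta_x=x\partial_x$ and $Du=\{\theta_t^j\partial_x^\alpha u\}_{(j,\alpha)\in I_m}$. Our equation is
\begin{equation}\label{eq}
\theta_t^mu=F(t,x,Du),\qquad u(0,x)\equiv0 .
\end{equation}
We always assume that $F$ is holomorphic near the origin and has the form
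$$
F(t,x,\bz)=a(x)t+\sum_{(j,\alpha)\in I_m}x^\alpha c_{j,\alpha}(x)z_{j,\alpha}+R_2(t,x,\bz),
$$
where the $c_{j,\alpha}$ are holomorphic and $R_2$ vanishes to second order in $(t,\bz)$. These are the assumptions A$_1$)--A$_3$) of \cite{LT}. With $c_{m,0}=-1$ we set
$$
\cC(x;k,l)=-\sum_{j+\alpha\le m}c_{j,\alpha}(x)k^j[l]_\alpha,\qquad L(k,l)=\cC(0;k,l),
$$
and call $L$ the \emph{indicial polynomial}. If
$$
L(k,l)\ne0\quad\text{on }\BN^*\times\BN,\leqno{\rm(N)}
$$
comparison of coefficients gives exactly one solution $u\in\BC[[t,x]]$ of \eqref{eq}.

\begin{defin}
For $s,\sigma\ge1$, the class $G\{t,x\}_{(s,\sigma)}$ consists of the series $\sum u_{k,l}t^kx^l$ such that $|u_{k,l}|\le C^{k+l+1}k!^{s-1}l!^{\sigma-1}$ for some $C$. Those independent of $t$ form the class $G\{x\}_\sigma$.
\end{defin}

The main theorem of \cite{LT} gives $u\in G\{t,x\}_{(s_0,\sigma_0)}$ under (N) and a generalized Poincar\'e condition (GP). The indices and the condition are recalled in Section~\ref{s2}. That theorem contains the convergence theorem of Tahara \cite{Ta}, and follows earlier work of Chen--Tahara \cite{CT} and Chen--Luo--Tahara \cite{CLT}. Condition (GP) says that the terms of $L(k,l)$ do not cancel at infinity. It already fails for $k^2-2l^2$, and it fails on a nonempty open set of real indicial polynomials. We address two questions:
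\begin{itemize}
\item[a)] Does $u\in G\{t,x\}_{(s_0,\sigma_0)}$ remain true without (GP)?
\item[b)] Which conditions on the characteristic roots are really needed?
\end{itemize}

Related Maillet type theorems are due to Shirai \cite{Sh}, Stolovitch \cite{St} and Carrillo--Lastra \cite{CL}. Small divisors for singular partial differential equations were studied by Bengel--G\'erard \cite{BG} and Yoshino \cite{Y1,Y2}, and for $m=1$ the problem is close to the linearization of vector fields \cite{Br}. We know of no result which answers a) or b) for \eqref{eq}. The difficulty is that $F$ perturbs the terms of order $m$, whereas $L$ loses at least one order near its zero set. The usual majorant argument therefore loses a Gevrey factor, and cancellations have to be exploited.

We do this by replacing the monomials with a basis $t^kx^l\exp W_{k,l}$, whose phases solve eikonal equations near the zero set of $L$. Suitable weighted $\ell^1$ norms in this basis turn out to be algebra norms, so that the solution and the phases can be constructed together. Several tools are classical: the ansatz of geometrical optics, Kolmogorov's use of Newton's method, Nagumo type weights, and the counting of small divisors of Siegel \cite{Si} and Bruno \cite{Br}.

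Section~\ref{s2} contains the statements. The basis and the norms are constructed in Section~\ref{s3}. Theorem~\ref{main} is proved in Section~\ref{s4}, and Theorem~\ref{opt} in Section~\ref{s5}. Section~\ref{s6} describes what remains true with no condition on the roots.

\section{Main results}\label{s2}

\subsection{On the Newton polygon and the characteristic roots}

The notions in this subsection come from \cite{Ta,LT}. Let $\Lambda_0=\{(j,\alpha);\ c_{j,\alpha}(0)\ne0\}$, and let $\cN_0$ be the convex hull of $\Lambda_0+(-\infty,0]^2$. Denote its vertices, from right to left, by $(j_1,\alpha_1)=(m,0),\dots,(j_p,\alpha_p)$. For $i<p$ let $\Gamma_i$ be the side from the $i$th vertex to the next one, and write its slope as $-1/\gamma_i$. Then $1\le\gamma_1<\dots<\gamma_{p-1}$. Let $\Gamma_p$ be the horizontal half line of the boundary. The \emph{characteristic roots on $\Gamma_i$} are the roots of
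$$
P_i(X)=\sum_{(j,\alpha)\in\Lambda_0\cap\Gamma_i}c_{j,\alpha}(0)X^{j-j_{i+1}}\qquad(j_{p+1}=0).
$$
Condition (GP) requires that $P_1,\dots,P_{p-1}$ have no positive root, and that
$$
P_p\text{ has no root in }\BN^*.\leqno{\rm(P)}
$$

\subsection{Conditions replacing the Poincar\'e condition}

For irrational $\lambda$ put $\Omega_\lambda(d)=\max_{1\le q\le d}\dist(q\lambda,\BZ)^{-1}$. We call $\lambda$ a \emph{Bruno number} if $\sum_j2^{-j}\log\Omega_\lambda(2^j)<\infty$. This property is invariant under $\lambda\mapsto1/\lambda$. It holds for almost all real numbers and for all real algebraic irrationals. We use the following conditions.
\begin{itemize}
\item[(D)] There are $c>0$ and $\tau\ge0$ such that $|L(k,l)|\ge c(k+l)^{-\tau}$ on $\BN^*\times\BN$.
\item[(S)] The positive roots of $P_1,\dots,P_{p-1}$ are simple.
\item[(B)] If $\Gamma_1$ has slope $-1$, the positive roots of $P_1$ are Bruno numbers.
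\end{itemize}
Under (N) and (GP), conditions (S) and (B) are empty, and (D) holds by \cite[Proposition~1]{Ta}.

\subsection{On the indices}

For nonconstant $c_{j,\alpha}$, let $p_{j,\alpha}$ be the order of $c_{j,\alpha}(x)-c_{j,\alpha}(0)$ at $0$. The irregularity $\sigma_0$ of \cite{LT} is the least $\sigma\ge1$ such that
\begin{equation}\label{sig}
(j,\ \alpha-(\sigma-1)p_{j,\alpha})\in\cN_0\quad\text{for all nonconstant }c_{j,\alpha}.
\end{equation}
The case $\sigma_0=1$ is the regular singular case. Let $L_{\mu,j,\alpha}\in[1,\infty]$ be the order of vanishing of $(\partial_{z_{j,\alpha}}\partial_x^\mu R_2)(t,0,\bz)$ at the origin. Put
$$
s(\sigma)=1+\max_{(j,\alpha)\in I_m,\ 0\le\mu<\alpha}\frac{[\,j+\mu+\sigma(\alpha-\mu)-m\,]_+}{L_{\mu,j,\alpha}} .
$$
The second index of \cite{LT} is $s_0=s(\sigma_0)$.

To dispense with (P) as well, write $\cC(x;k,l)=\sum_{i\ge0}x^i\cC_i(k,l)$. Let $\sigma_*$ be the least $\sigma\ge\sigma_0$ such that
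\begin{equation}\label{sigstar}
\deg\cC_i(k,\cdot)\le\deg L(k,\cdot)+(\sigma-1)i\quad\text{for all }k,i\in\BN^*.
\end{equation}
Under (N) we have $\sigma_*\le m+1$. Under (P) we have $\deg L(k,\cdot)=\alpha_p$ for all $k\in\BN^*$. Then \eqref{sig} implies \eqref{sigstar}, so that $\sigma_*=\sigma_0$.

\subsection{Statement of the results}

\begin{theo}[Main Theorem]\label{main}
Assume {\rm(D)}, {\rm(S)} and {\rm(B)}. Then the formal solution $u$ of \eqref{eq} belongs to $G\{t,x\}_{(s(\sigma_*),\sigma_*)}$. In particular, if {\rm(P)} also holds, then $u\in G\{t,x\}_{(s_0,\sigma_0)}$, and $u$ is convergent when $\sigma_0=1$.
\end{theo}

The orders $(s_0,\sigma_0)$ are attained by explicit equations in \cite{LT}, so they cannot be lowered in general. We turn to the hypotheses. Let us say that $L$ is \emph{of convergent type} if the formal solution converges for every equation \eqref{eq} with indicial polynomial $L$ and $\sigma_0=1$.

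\begin{theo}[Optimality]\label{opt}
{\rm(i)} Let $L$ satisfy {\rm(D)} and be of convergent type. Then {\rm(S)} and {\rm(P)} hold. Moreover, if $\Gamma_1$ has slope $-1$, each positive root $\lambda$ of $P_1$ satisfies, for some $C$,
\begin{equation}\label{cremer}
\dist(q\lambda,\BZ)\ge C^{-q}\qquad(q\in\BN^*).
\end{equation}

{\rm(ii)} Let $\lambda>0$ not be a Bruno number. Then there is $\beta\in\BC\setminus\BR$ such that $L=k-\lambda l-\beta$, which satisfies {\rm(D)}, {\rm(S)} and {\rm(P)}, is not of convergent type.
\end{theo}

\begin{corol}\label{alg}
Let $L$ have algebraic coefficients and satisfy {\rm(N)}. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $u\in G\{t,x\}_{(s_0,\sigma_0)}$ for every equation \eqref{eq} with indicial polynomial $L$.
\item[\rm(b)] $L$ is of convergent type.
\item[\rm(c)] {\rm(S)} and {\rm(P)} hold, and there is no positive rational root on a side of slope $-1$.
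\end{itemize}
\end{corol}

\begin{proof}
A fixed integer multiple of $L(k,l)$ is a nonzero algebraic integer of a fixed number field, and its conjugates are $O((k+l)^m)$. Taking the norm gives (D). The characteristic roots are algebraic. Hence (c)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c) by the two theorems.
\end{proof}

\begin{corol}
Fix $\Lambda_0$. For almost all real values of the coefficients $c_{j,\alpha}(0)$, $(j,\alpha)\in\Lambda_0\cap I_m$, statement {\rm(a)} of Corollary~\ref{alg} holds.
\end{corol}

\begin{proof}
For fixed $(k,l)$, the value $L(k,l)$ is an affine function of these parameters with integer coefficients, and it equals $k^m$ if it is constant. In a bounded box, the set where $|L(k,l)|<(k+l)^{-3}$ therefore has measure $O((k+l)^{-3})$. The Borel--Cantelli lemma gives (D) almost everywhere. If $p=1$, then (P) is (N) and we are done. If $p\ge2$, fix all parameters except the constant term of $P_i$ (for $i<p$) or the leading coefficient of $P_p$. The condition imposed on that polynomial excludes only a null set of values of the remaining parameter.
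\end{proof}

\noindent\textbf{Example.} Changing one coefficient in the example of \cite{LT}, consider
$$
(\theta_t^4-2\theta_x^2)u=a(x)t+x\theta_t^2\theta_x^2u+x^\mu t^i(\theta_t^j\partial_x^\alpha u)^n,\qquad (j,\alpha)\in I_4,\ n\ge1,\ i+n\ge2 .
$$
The root $2^{1/4}$ violates (GP). Nevertheless $u\in G\{t,x\}_{(s_0,2)}$ with $s_0=1+[j+2\alpha-\mu-4]_+/(i+n-1)$. Likewise, every equation \eqref{eq} with $L=k^2-2l^2$ has a convergent solution. On the other hand, $(k^2-2l^2)^2$ and $k-l-\frac12$ are not of convergent type.

\medskip
\noindent\textbf{Remark.} Under (D), one case is not decided here: (S) and (P) hold, and the positive roots on a side of slope $-1$ satisfy \eqref{cremer} but are not all Bruno numbers. By Theorem~\ref{opt}(ii), each such non-Bruno root causes divergence for some $L$. We do not know whether it does so for every $L$.

\section{Some preparatory constructions}\label{s3}

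In Sections~\ref{s3} and~\ref{s4} we assume (D), (S), (B) and put
$$
\sigma=\sigma_*,\qquad s=s(\sigma),\qquad b=\sigma-1 .
$$
The letters $C,c$ denote positive constants independent of the parameters $N,r,\varepsilon$ introduced below. We write $X\asymp Y$ for $cY\le X\le CY$.

For $n=(k,l)\in\BZ^2$ we set
$$
\bx^n=t^kx^l,\qquad \dg n=(m+1)k+l,\qquad g(n)=(s-1)k+bl,
$$
and call $\dg n$ the \emph{degree}. We use the semigroups
$$
\Sigma^*=\{n;\ k\ge0,\ l\ge-mk\},\qquad\Sigma=\{n\in\Sigma^*;\ g(n)\ge0\}\supset\BN^2 .
$$
On $\Sigma^*$ we have $k\le\dg n$ and $|l|\le m\dg n$. Let $\cR$ be the ring of formal series $\sum_{n\in\Sigma}f_n\bx^n$. For real $d$, let $\cR_d$ be the ideal of series all of whose terms have degree $\ge d$.

\subsection{Reduction of the equation}

\begin{lemma}\label{rows}
Write $u=\sum_{k\ge1}u_k(x)t^k$. Then $u_k\in G\{x\}_\sigma$ for each $k$.
\end{lemma}

\begin{proof}
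Since $G\{x\}_\sigma$ is a differential algebra, we may assume by induction that $\cC(x;k,\theta_x)u_k\in G\{x\}_\sigma$. By (N) and \eqref{sigstar}, for $1\le i\le l$,
$$
|\cC_i(k,l-i)/L(k,l)|\le C^il^{bi}\le (Ce^b)^i\bigl(l!/(l-i)!\bigr)^b,
$$
where $C$ depends on $k$. Thus $U_l=|u_{k,l}|/l!^b$ satisfies $U_l\le C^{l+1}+\sum_{i=1}^lC^iU_{l-i}$, and so it grows at most geometrically.
\end{proof}

Fix an integer $K\ge2$ larger than every integer root of $P_p$. Put $\vartheta=\theta_t+K$ and $\tL(n)=L(k+K,l)$. For $v\in\BC[[t,x]]$ set
$$
u_v=\sum_{k<K}u_kt^k+t^Kv,\qquad\cF(v)=t^{-K}\bigl(\theta_t^mu_v-F(t,x,Du_v)\bigr).
$$
Let $\hat v$ be the unique solution of $\cF(v)=0$. We must show that $\hat v\in G\{t,x\}_{(s,\sigma)}$.

Let $Z(v)$ be the finite family formed by the $\partial_x^\alpha u_k$ ($k<K$, $\alpha\le m$) and the $\vartheta^j\partial_x^\alpha v$ ($j+\alpha\le m$). Let $Z^0$ be the constant term of $Z(\hat v)$. We only consider $v$ for which $Z(v)$ has the constant term $Z^0$. An expression $G(t,x,Z(v))$, with $G$ a fixed function holomorphic near $(0,0,Z^0)$, is called \emph{admissible}.

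The components of $t^{-1}Du_v$ are admissible. So is $\cF(v)$. Indeed, $t^K\cF(v)=G(t,x,Z(v))$ for a fixed $G$. The Taylor terms of $G$ of order $<K$ in $t$ do not involve $v$, and they vanish upon substitution of the $u_k$.

The linearization of $\cF$ at $v$ has the form
\begin{equation}\label{lin}
\cP=\cC(x;\vartheta,\theta_x)+\sum_{(j,\alpha,\nu)\in\cT}G_{j,\alpha,\nu}\,\bx^\nu\vartheta^j[\theta_x]_\alpha .
\end{equation}
Here $\cT$ is a fixed finite set, the $G_{j,\alpha,\nu}$ are admissible, $(j,\alpha)\in I_m$, and
\begin{equation}\label{nu}
\nu=(q,-\beta),\qquad q\ge1,\quad0\le\beta\le\alpha,\quad g(\nu)\ge j+\alpha-m .
\end{equation}
To see this, expand $\partial_{z_{j,\alpha}}R_2(t,x,\bz)$ in $x$ with a remainder $O(x^\alpha)$, and substitute $\bz=Du_v$. A nonzero coefficient of $x^\mu$, $\mu<\alpha$, gives $\nu=(L_{\mu,j,\alpha},\mu-\alpha)$, and \eqref{nu} follows from the definition of $s(\sigma)$. The remainder gives $\nu=(1,0)$. Note that $\dg\nu\ge1$ in all cases.

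If $j+\alpha=m$, then $\nu\in\Sigma$. Hence the principal symbol
\begin{equation}\label{symb}
\mathfrak p_v(X,Y)=X^m-\sum_{j+\alpha=m,\ j<m}x^{-\alpha}(\partial_{z_{j,\alpha}}F)(t,x,Du_v)X^jY^\alpha
\end{equation}
has coefficients in $\cR$. Their constant terms form $L^\circ$, the homogeneous part of degree $m$ of $L$.

\subsection{On the zeros of the indicial polynomial}

For $i<p$ put $Q_i(\xi)=-\sum_{\Lambda_0\cap\Gamma_i}c_{j,\alpha}(0)\xi^\alpha$. The map $\lambda\mapsto\lambda^{-\gamma_i}$ takes the positive roots of $P_i$ onto those of $Q_i$ and preserves multiplicities. We index the positive roots of all the $Q_i$ as $\xi_h$, $h\in\cH$. If $\xi_h$ belongs to $\Gamma_i$, we write $Q_h=Q_i$, $\gamma_h=\gamma_i$ and $e_h=j_i+\gamma_i\alpha_i$, and we often abbreviate $\gamma_h$ to $\gamma$. Let
$$
\cH_1=\{h;\ \gamma_h=1\},\qquad\cH_2=\{h;\ \gamma_h>1\}.
$$
For $h\in\cH_2$ we have $1/\gamma_h\le1-1/m$, since $1/\gamma_h$ is a fraction with denominator at most $m$.

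Fix $\eta>0$ so that the disc $|\xi-\xi_h|\le3\eta$ contains neither $0$ nor another zero of $Q_h$, and so that the discs belonging to one side are disjoint. Define the zones
$$
\cZ_h(a)=\{n\in\BZ^2;\ k\ge1,\ |l-\xi_hk^{\gamma_h}|\le a\eta k^{\gamma_h}\}.
$$
In large degree the $\cZ_h(2)$ are pairwise disjoint. Put $\phi(n)=\sum_{i=1}^p(k+1)^{j_i}l^{\alpha_i}$ for $n\in\BN^2$. By convexity, $(k+1)^jl^\alpha\le\phi(n)$ for all real $(j,\alpha)\in\cN_0$ and $l\ge1$. On $\cZ_h(2)$ we have $l\asymp k^\gamma\asymp\dg n$ and $\phi(n)\asymp k^{e_h}$.

We have $j+\gamma\alpha\le e_h$ on $\cN_0$, with equality only on the side of $h$. Hence \eqref{sig} gives
\begin{equation}\label{H}
H_h(\zeta,k,\xi):=k^{-e_h}\,\cC(k^{-\gamma b}\zeta;\,k+K,\,k^\gamma\xi)=Q_h(\xi)+O(|\zeta|)+o(1)
\end{equation}
as $k\to\infty$ in the half plane $\operatorname{Re}k>0$, uniformly for small $\zeta$ and bounded $\xi$. By (S) and Rouch\'e's theorem, $H_h$ has exactly one zero $\xi=\Xi_h(\zeta,k)$ in $|\xi-\xi_h|\le3\eta$ when $|\zeta|<\zeta_0$, $\operatorname{Re}k>0$ and $|k|$ is large. This zero is holomorphic in $(\zeta,k)$, and $\Xi_h(0,k)\to\xi_h$. We set
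$$
y_h(n)=l-k^\gamma\Xi_h(0,k),\qquad\Delta(n)=|\tL(n)|+\phi(n)/\dg n .
$$

\begin{lemma}\label{zeros}
The following hold for $n\in\BN^2$ of large degree.
\begin{itemize}
\item[\rm(i)] Outside all the $\cZ_h(1/4)$ we have $|\tL(n)|\asymp\Delta(n)\asymp\phi(n)$.
\item[\rm(ii)] On $\cZ_h(2)$ we have $|\tL(n)|\asymp|y_h(n)|\phi(n)/\dg n$ and $|y_h(n)|\ge\dg n^{-\tau-m}$.
\item[\rm(iii)] For $h\in\cH_1$ we have $y_h(n)=l-\xi_hk+\mathrm{const}+O(1/k)$ on $\cZ_h(2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Clearly $|\tL|\le C\phi$. Suppose that $\tL/\phi\to0$ along a sequence tending to infinity. We pass freely to subsequences. If $k$ is constant, then $\phi\asymp l^{\alpha_p}$ and $\tL/l^{\alpha_p}\to-P_p(k+K)\ne0$, which is impossible. So $k\to\infty$, and we may assume that each $l/k^{\gamma_i}$ has a limit in $[0,\infty]$. If all the limits are $0$ or $\infty$, one vertex term of $\tL$ dominates all other terms, which is again impossible. Hence some $l/k^{\gamma_i}$ tends to $\xi\in(0,\infty)$, and $Q_i(\xi)=0$. The sequence therefore enters some $\cZ_h(1/4)$.

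(ii) The quotient $H_h(0,k,\xi)/(\xi-\Xi_h(0,k))$ converges uniformly on the disc to the zero-free function $Q_h(\xi)/(\xi-\xi_h)$. This gives the first assertion, and (D) then gives the second.

(iii) For $\gamma=1$, $H_h(0,k,\xi)$ is a polynomial in $(1/k,\xi)$. So $\Xi_h(0,k)$ is holomorphic in $1/k$ at $0$.
\end{proof}

\subsection{An adapted basis}

For $h\in\cH_2$ and $k\ge k_0$, with $k_0$ large, define $S_{h,k}(x)=\sum_{i\ge1}s_i(k)x^i$ by
\begin{equation}\label{Shk}
\theta_xS_{h,k}=\Xi_h(k^{\gamma b}x,k)-\Xi_h(0,k).
\end{equation}
For $k<k_0$ put $S_{h,k}=S_{h,k_0}$. For $1\le k\le k''$ we then have
\begin{equation}\label{si}
|s_i(k)|\le(Ck^{\gamma b})^i,\qquad|s_i(k)-s_i(k'')|\le\frac{k''-k}{k''}\,(Ck''^{\,\gamma b})^i .
\end{equation}
The first bound is Cauchy's inequality in $\zeta$, and it also holds for large complex $k$ with $\operatorname{Re}k>0$. It implies the second if $k\le k''/2$ or if $k''$ is bounded. In the remaining case we use Cauchy's inequality for $s_i'(k)$.

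For $h\in\cH$ and $a\in\{-3,-2,-1,1,2\}$ put
$$
\Phi_{h,a}(n)=[\,l-(\xi_h+a\eta)k^{\gamma_h}]_+,\qquad\Phi=\sum_{h,a}\Phi_{h,a},\qquad T_h=\frac{\Phi_{h,-2}-\Phi_{h,-1}-\Phi_{h,1}+\Phi_{h,2}}{\eta}.
$$
Each $\Phi_{h,a}$ is subadditive on $\Sigma$. As a function of $l$, $T_h$ is a trapezoid:
\begin{equation}\label{T}
T_h=k^\gamma\text{ on }\cZ_h(1),\qquad T_h=0\text{ outside }\cZ_h(2),\qquad0\le T_h\le\min\{k^\gamma,\Phi_{h,-3}/\eta\}.
\end{equation}
Given a family $S=(S_h)_{h\in\cH_1}$ in $\cR_1$, we define for $n\in\Sigma$
$$
\psi_n=\bx^n\exp W_n,\qquad W_n=\sum_{h\in\cH_1}T_h(n)S_h+\sum_{h\in\cH_2}T_h(n)S_{h,k}.
$$
Every $f\in\cR_d$ has a unique expansion $\sum_{\dg n\ge d}f_n\psi_n$. Note that $\psi_n=\bx^n$ if $k=0$ or $l\le0$.

\subsection{On the norms}

Put $\tau_1=\tau+m+1$ and
$$
\Omega(d)=\max\Bigl\{4d,\ \max_{h\in\cH_1}\Omega_{\xi_h}(d)\Bigr\},\qquad\delta_j=2\tau_12^{-j}\log\Omega(2^{j+1})\quad(j\in\BN).
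$$
By (B), $\sum\delta_j<\infty$. For $N\ge1$ and $0<r\le1$ let
$$
\varrho(d)=\max\{d,\min\{4d,2N\}\},\qquad\chi(d)=\sum_{2^j\le N}\delta_j\min\{d,2^j\}.
$$
Define a weight $w=w_{N,r}$ on $\Sigma$ by $w(0)=1$ and, with $d=\dg n$ and $m'=m(m+1)$,
$$
w(n)=r^d\,\varrho(d)^{-g(n)}\,(k/d)^{m'k}\exp\Bigl(-\sum_{2^j\le N}\delta_j[d-2^j]_+\Bigr).
$$

\begin{lemma}\label{weight}
{\rm(i)} We have $w(n+n')\le w(n)w(n')$ and $w(n)\ge(cr)^dd^{-g(n)}$. Moreover $w$ is nonincreasing in $N$.

{\rm(ii)} For fixed $\nu\in\BZ^2$ with first coordinate $q\ge0$, and for $n,n+\nu\in\Sigma\setminus\{0\}$,
$$
w(n+\nu)\le C_\nu\,r^{\dg\nu}\dg n^{-g(\nu)}\bigl((k+1)/\dg n\bigr)^{m'q}\,w(n).
$$

{\rm(iii)} If $n,\nu\in\Sigma\setminus\{0\}$, $N\le\dg n<\dg{n+\nu}\le2N$ and $\dg\nu\le N/2$, then
$$
w(n+\nu)\le w(n)w(\nu)\,e^{-\chi(\dg\nu)}\,(2\dg\nu/N)^{g(\nu)} .
$$
\end{lemma}

\begin{proof}
Each factor of $w$ is submultiplicative. Indeed, $g\ge0$ on $\Sigma$ and $\varrho$ is nondecreasing, $k\log(k/d)$ is convex and homogeneous, and $[d-2^j]_+$ is superadditive. The lower bound follows from $\varrho(d)\le4d$ and $(k/d)^k\ge e^{-d}$. Monotonicity in $N$ is clear.

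For (ii), use $\varrho(d)\asymp d$, $|\log(\varrho(d')/\varrho(d))|\le|\log(d'/d)|$, $g(n)+k\le Cd$ and $(1+q/k)^k\le e^q$.

In (iii), $\varrho$ equals $2N$ at $\dg n$ and at $\dg{n+\nu}$, and it equals $4\dg\nu$ at $\dg\nu$. Also $[d+d'-2^j]_+=[d-2^j]_++[d'-2^j]_++\min\{d',2^j\}$ for $d\ge2^j$.
\end{proof}

We associate with $(S,N,r)$ the norm, possibly infinite,
$$
\Bigl\|\sum f_n\psi_n\Bigr\|=\sum|f_n|\,w(n)e^{\Phi(n)} .
$$
The norm \emph{modulo $\cR_J$} is the sum over $\dg n<J$.

\begin{lemma}\label{prod}
There is $\varepsilon_0>0$, independent of $N$, such that $r\le\varepsilon_0$ and $\|S_h\|\le\varepsilon_0$ $(h\in\cH_1)$ imply
\begin{equation}\label{pr}
\|\psi_n\psi_{n'}\|\le w(n+n')\,e^{\Phi(n)+\Phi(n')}\qquad(n,n'\in\Sigma).
\end{equation}
In particular, the norm is submultiplicative, and multiplication by $x$ has norm at most $Crd^{-b}$ on $\cR_d$ for $d\ge1$. These conclusions hold modulo $\cR_{J+1}$ if the bound on $S_h$ holds modulo $\cR_J$.
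\end{lemma}

\begin{proof}
The two consequences follow from \eqref{pr}, Lemma~\ref{weight} and $x=\psi_{(0,1)}$. We prove \eqref{pr} modulo $\cR_{J+1}$ by descending induction on $d=\dg{n''}$, where $n''=n+n'$. The cases $d>J$ and $d=0$ are trivial.

By the induction hypothesis, the multiplications by $S_h$ and by $x$ on $\cR_d/\cR_{J+1}$ have norms at most $\varepsilon_0$ and $C\varepsilon_0d^{-b}$. Only $S_h$ modulo $\cR_J$ is used here. By \eqref{si}, if $1\le k\le k''$ and $k''^{\,\gamma}\le Cd$, the multiplications by $S_{h,k}$ and $S_{h,k}-S_{h,k''}$ have norms at most $C\varepsilon_0$ and $C\varepsilon_0(k''-k)/k''$.

For a function $f$ on $\Sigma$ write $\delta f=f(n)+f(n')-f(n'')$. Since $\psi_n\psi_{n'}=\exp(\delta W)\psi_{n''}$, it is enough to show that multiplication by $\delta W$ has norm at most $C\varepsilon_0\,\delta\Phi$. All $\delta\Phi_{h,a}$ are nonnegative, so $|\delta T_h|\le\delta\Phi/\eta$. This settles the terms with $h\in\cH_1$.

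Let $h\in\cH_2$. Suppose first that $\Phi_{h,-3}(n'')=0$. By \eqref{T} we have $T_h(n'')=0$ and $T_h(n)+T_h(n')\le\delta\Phi_{h,-3}/\eta$. Moreover $T_h(n)\ne0$ implies $k^\gamma\le Cd$, and similarly for $n'$. The bound follows.

Suppose now that $\Phi_{h,-3}(n'')>0$. We may assume $k''\ge1$. Then $k''^{\,\gamma}\le Cd$ and, as $\gamma>1$,
$$
\delta\Phi_{h,-3}\ge(\xi_h-3\eta)(k''^{\,\gamma}-k^\gamma-k'^{\,\gamma})\ge c\,kk'k''^{\,\gamma-2}\ge\frac c2\Bigl(T_h(n)\frac{k'}{k''}+T_h(n')\frac k{k''}\Bigr).
$$
The contribution of $h$ to $\delta W$ is
$$
\delta T_h\,S_{h,k''}+T_h(n)(S_{h,k}-S_{h,k''})+T_h(n')(S_{h,k'}-S_{h,k''}),
$$
and the bound follows again.
\end{proof}

We shall compare this norm with simpler ones. Put $|\sum f_n\bx^n|_0=\sum|f_n|w(n)$. For $h\in\cH_1$ put
$$
\psi^h_n=\bx^n\exp(kS_h),\qquad\Bigl|\sum f_n\psi_n^h\Bigr|_h=\sum|f_n|\,w(n)e^{\Phi^h(n)} .
$$
Here $\Phi^h$ is the sum of the linear forms $l-(\xi_{h'}+a\eta)k$ over the pairs $(h',a)$ with $h'\in\cH_1$ and $\xi_{h'}+a\eta<\xi_h$. On $\cZ_h(1)$, in large degree, we have $\psi_n=\psi^h_n$ and $\Phi=\Phi^h$. The bases $\bx^n$ and $\psi_n^h$ are multiplicative. Hence $|\cdot|_0$ and $|\cdot|_h$ are submultiplicative, and they obey the same bound for multiplication by $x$ as $\|\cdot\|$.

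\begin{lemma}\label{comp}
If $\varepsilon_0$ is small enough, the following hold under the hypotheses of Lemma~\ref{prod}.
\begin{itemize}
\item[\rm(i)] $|f|_0\le\|f\|$ and $|f|_h\le\|f\|$.
\item[\rm(ii)] Let $S'$ be another family with $\|S'_h\|\le\varepsilon_0$ and $\sum_h\|S'_h-S_h\|\le\lambda$. Then the norm associated with $(S',N,re^{-\lambda})$ is at most $\|\cdot\|$.
\item[\rm(iii)] The projection $\Pi:\cR\to\BC[[t,x]]$ which deletes the negative powers of $x$ has norm at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii), let $|\cdot|$ be the new norm and $\psi'_n=\bx^n\exp W'_n$ its basis. Assume that $|\cdot|\le\|\cdot\|$ modulo $\cR_J$, which is trivial for $J=1$. Then $|\cdot|$ is submultiplicative modulo $\cR_{J+1}$; in case (ii) this is the last assertion of Lemma~\ref{prod}. For $n\ne0$, the series $\psi_n=\exp(W_n-W'_n)\psi'_n$ modulo $\cR_{J+1}$ involves $W_n-W_n'$ only modulo $\cR_J$.

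In case (ii), $W_n-W'_n=\sum_{\cH_1}T_h(n)(S_h-S'_h)$ has norm at most $\lambda\dg n$ modulo $\cR_J$.

In case (i), let $\Phi'=0$ or $\Phi'=\Phi^h$. The pair $(W',\Phi')$ is obtained from $(W,\Phi)$ by replacing each term $\Phi_{h',a}=[y]_+$ with $y$ or with $0$. Both replacements are at most $[y]_+$. Also $T_{h'}(n)\ne0$ implies $k^{\gamma_{h'}}\le C\dg n$. By \eqref{si}, multiplication by $W_n-W_n'$ on $\cR_{\dg n}/\cR_{J+1}$ therefore has norm at most $C\varepsilon_0(\Phi(n)-\Phi'(n))$.

In both cases $|\psi_n|\le\|\psi_n\|$ modulo $\cR_{J+1}$, which completes the induction.

Finally, $\psi_n=\bx^n$ and $\Phi(n)=0$ for $l<0$. Hence $\|f-\Pi f\|\le|f|_0\le\|f\|$, and (iii) follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

\subsection{On approximate solutions}

We solve $\cF(v)=0$ together with the eikonal equations
$$
\cE_h(v,S_h):=\mathfrak p_v(1+\theta_tS_h,\ \xi_h+\theta_xS_h)=0\qquad(h\in\cH_1).
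$$
We call $(v,S,r)$ an \emph{approximation of order $N$} if $r\le\varepsilon$, if $\cF(v)$ and all $\cE_h(v,S_h)$ lie in $\cR_N$, and if
\begin{equation}\label{M}
M:=\|Z(v)-Z^0\|+\sum_{h\in\cH_1}\sum_{i+j\le m}\|\theta_t^i\theta_x^jS_h\|\le\varepsilon .
\end{equation}
The norm is the one associated with $(S,N,r)$, and the norm of a family is the sum of the norms of its members. For small $\varepsilon\le\varepsilon_0/2$, Lemma~\ref{prod} shows that each admissible expression then has norm at most $C$.

One step will raise the order from $N$ to $N'=(1+\kappa)N$. We write $\equiv$ for equality modulo monomials of degree $\ge N'$, and put
$$
\cB=\{n\in\BN^2;\ N\le\dg n<N'\}.
$$
We fix $\kappa\in(0,1/6]$ so small that the following hold for large $N$.
\begin{itemize}
\item[($\kappa_1$)] $\psi_n\equiv\Pi\psi_n$ for $n\in\cB$.
\item[($\kappa_2$)] Let $h\in\cH_1$, $n_0\in\cB$, $n\in n_0+\Sigma^*$ and $\dg n<N'$. If $n_0\in\cZ_h(1/2)$, then $n\in\cZ_h(1)$. If $n_0\notin\cZ_h(1/2)$, then $n\notin\cZ_h(1/4)$.
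\end{itemize}
This is possible because an element of $\Sigma^*$ of degree less than $\kappa N$ has coordinates at most $m\kappa N$ in modulus, and because $W_n\ne0$ implies $l\ge cN$ for $n\in\cB$.

The constants are chosen in this order: $\kappa$, a constant $\kappa'$ defined below, $\varepsilon$ small, and a lower bound for $N$. Until Section~\ref{s44} we fix an approximation of order $N$. We denote by $\|\cdot\|'\le\|\cdot\|$ the norm associated with $(S,N',r)$. We denote by $\|f\|_*\le\|f\|$ the norm of multiplication by $f$ on $\cR_{N/2}$, so that $\|x\|_*\le CrN^{-b}$.

\begin{lemma}\label{act}
Let $n\in\Sigma$, $N\le\dg n<N'$ and $j+\alpha\le m$.
\begin{itemize}
\item[\rm(i)] $\|\theta_t^j\theta_x^\alpha W_n\|_*\le C\varepsilon N$ and $\|\theta_t^j\theta_x^\alpha\psi_n\|\le CN^m\|\psi_n\|$.
\item[\rm(ii)] If $n\in\cB$, then $\vartheta^j[\theta_x]_\alpha\psi_n=A_{j,\alpha}\psi_n$, where
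\begin{align*}
\|A_{j,\alpha}-(k+K)^j[l]_\alpha\|_*&\le C\varepsilon(k+1)^jl^\alpha,\\
\|A_{j,\alpha}-(k+K+\theta_tW_n)^j[l+\theta_xW_n]_\alpha\|_*&\le C\varepsilon(k+1)^jl^\alpha/N .
\end{align*}
\item[\rm(iii)] If $n\in\cB$ and $\nu=(q,-\beta)$ is fixed, with $q\ge0$ and $0\le\beta\le\alpha$, then
$$
\|\bx^\nu\vartheta^j[\theta_x]_\alpha\psi_n\|\le Cr^{\dg\nu}N^{j+\alpha-g(\nu)}\bigl((k+1)/N\bigr)^{m'q}\|\psi_n\| .
$$
\end{itemize}
The same statements hold for the norm $\|\cdot\|'$.
\end{lemma}

\begin{proof}
If $W_n\ne0$, then $n$ lies in exactly one $\cZ_h(2)$, and $l\asymp k^\gamma\asymp N$. So (i) follows from \eqref{si}, \eqref{T} and \eqref{M}.

Part (ii) is trivial if $W_n=0$. In general $A_{j,\alpha}$ is a polynomial of degree $j+\alpha$ in $k+K$, $l$ and the derivatives of $W_n$. Every term of either difference contains a derivative of $W_n$, and the second difference has degree less than $j+\alpha$. If $h\in\cH_1$, we conclude from $k\asymp l\asymp N$. If $h\in\cH_2$, then $\theta_tW_n=0$. The factor $(k+K)^j$ splits off, and we conclude from $l\asymp N$.

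In (iii), the left side vanishes if $l<\alpha$, since then $W_n=0$. Otherwise put $n'=(k,l-\beta)$. The series to be estimated is $A_{j,\alpha}\exp(W_n-W_{n'})\psi_{(q,0)}\psi_{n'}$. We have $|T_h(n)-T_h(n')|\le m/\eta$, so $\|W_n-W_{n'}\|_*\le C$. Now apply \eqref{pr} and Lemma~\ref{weight}(ii), noting that $\Phi(q,0)=0$ and $\Phi(n')\le\Phi(n)$.

The bound \eqref{M} also holds for $\|\cdot\|'$, so the same proof applies to that norm.
\end{proof}

\subsection{On the linearized equation}

Put $\Theta_N=\exp(CN^{1-1/m}\log^2N)$, where $C$ may increase from line to line.

\begin{prop}\label{linear}
For $f\in\BC[[t,x]]\cap\cR_N$ there is $\varphi=\sum_{n\in\cB}\varphi_n\psi_n$ such that $\cP\varphi\equiv f$ and $\|\varphi\|'\le\Theta_N\|f\|$.
\end{prop}

\begin{proof}
\textbf{Step 1.} By ($\kappa_1$), the terms of degree less than $N'$ in the expansion of $f$ have indices in $\cB$. So it suffices to treat $f=\psi_{n_0}$ with $n_0\in\cB$.

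Put $\cB(n)=\cB\cap(n+\Sigma^*)$. The operator $\cP$ preserves $\BC[[t,x]]$, and $\cP-\tL(\theta_t,\theta_x)$ shifts exponents by nonzero elements of $\Sigma^*$. By ($\kappa_1$), for $n\in\cB$,
$$
\cP\psi_n\equiv\tL(n)\psi_n+\sum_{n'\in\cB(n)\setminus\{n\}}\pi(n',n)\psi_{n'} .
$$
Call a sequence $n_0,n_1,\dots,n_I$ in $\cB(n_0)$ with strictly increasing degrees a \emph{chain}. The triangular system for $\varphi$ is solved by
\begin{equation}\label{chain}
\varphi_n=\sum_{\text{chains with }n_I=n}(-1)^I\,\frac{\prod_{i=1}^I\pi(n_i,n_{i-1})}{\prod_{i=0}^I\tL(n_i)} .
\end{equation}
We shall find a weight $\omega$ on $\cB(n_0)$ and a function $\chi^*\in\{0,\chi\}$ such that
\begin{gather}
\omega(n_0)=\|\psi_{n_0}\|,\qquad\omega(n)\ge\|\psi_n\|',\label{a}\\
\sum_{n'}|\pi(n',n)|\,\omega(n')\,e^{\chi^*(\dg{n'-n})}\le C\varepsilon\Delta(n)\omega(n),\label{b}\\
\prod_{i=0}^I\frac{\Delta(n_i)}{|\tL(n_i)|}\le C^I\Theta_N\prod_{i=1}^Ie^{\chi^*(\dg{n_i-n_{i-1}})}\quad\text{for every chain.}\label{c}
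\end{gather}
Inserting \eqref{b} and \eqref{c} in \eqref{chain} gives
$$
\sum_n|\varphi_n|\Delta(n)\omega(n)\le\Theta_N\,\omega(n_0)\sum_{I\ge0}(C\varepsilon)^I.
$$
Since $\Delta\ge1/(2N)$ on $\cB$, the proposition then follows from \eqref{a}.

\medskip\noindent\textbf{Step 2.} Suppose that $n_0\notin\cZ_h(1/2)$ for all $h\in\cH_1$. Take $\omega(n)=\|\psi_n\|$ and $\chi^*=0$. Then \eqref{a} is clear.

By ($\kappa_2$) and Lemma~\ref{zeros}, we have $\Delta/|\tL|\le C$ on $\cB(n_0)$, except at points of some $\cZ_h(1/4)$, $h\in\cH_2$, where $|y_h|<1$. There are at most two such points for each $(h,k)$, and $k\le CN^{1-1/m}$ there. At each of them $\Delta/|\tL|\le N^C$. This proves \eqref{c}.

For \eqref{b}, we show that $\|\cP\psi_n-\tL(n)\psi_n\|\le C\varepsilon\Delta(n)\|\psi_n\|$. By \eqref{nu} and Lemma~\ref{act}(iii), the terms of \eqref{lin} indexed by $\cT$ contribute at most
\begin{equation}\label{tt}
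C\varepsilon N^m\bigl((k+1)/N\bigr)^{m'}\|\psi_n\| .
\end{equation}
Next, $\|c_{j,\alpha}(x)-c_{j,\alpha}(0)\|_*\le C\varepsilon N^{-bp_{j,\alpha}}$ for nonconstant $c_{j,\alpha}$. So \eqref{sig} gives
\begin{equation}\label{cc}
\|c_{j,\alpha}(x)-c_{j,\alpha}(0)\|_*(k+1)^jl^\alpha\le C\varepsilon\phi(n),\qquad|c_{j,\alpha}(0)|(k+1)^jl^\alpha\le C\phi(n).
\end{equation}

If $n$ lies in no $\cZ_h(1/4)$, then $\Delta(n)\asymp\phi(n)\ge(k+1)^m$. The claim follows from \eqref{tt}, \eqref{cc} and the first estimate of Lemma~\ref{act}(ii).

Otherwise $n\in\cZ_h(1/4)$ with $h\in\cH_2$. Then $(k+1)/N\le CN^{-1/m}$, so \eqref{tt} is at most $C\varepsilon N^{-1}\|\psi_n\|\le C\varepsilon\Delta(n)\|\psi_n\|$. Here $W_n=k^\gamma S_{h,k}$. By \eqref{cc}, the second estimate of Lemma~\ref{act}(ii) and \eqref{Shk}, the quotient $\psi_n^{-1}\cC(x;\vartheta,\theta_x)\psi_n$ differs from
$$
\cC(x;k+K,l+\theta_xW_n)=k^{e_h}H_h\bigl(\zeta,\,k,\,\Xi_h(\zeta,k)+k^{-\gamma}y_h(n)\bigr),\qquad\zeta=k^{\gamma b}x,
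$$
by at most $C\varepsilon\phi(n)/N$ in the norm $\|\cdot\|_*$. The right side is holomorphic in $|\zeta|<\zeta_0$ and equals $\tL(n)$ at $\zeta=0$. Since $H_h(\zeta,k,\Xi_h(\zeta,k))=0$, it is bounded by $Ck^{e_h-\gamma}|y_h(n)|\le C|\tL(n)|$. As $\|k^{\gamma b}x\|_*\le C\varepsilon$, it differs from $\tL(n)$ by at most $C\varepsilon|\tL(n)|$ in the norm $\|\cdot\|_*$. This proves \eqref{b}.

\medskip\noindent\textbf{Step 3.} From now on $n_0\in\cZ_h(1/2)$ with $h\in\cH_1$. Then $\cB(n_0)\subset\cZ_h(1)$ by ($\kappa_2$). Let $y(n)=l-\xi_hk$. On $\cB(n_0)$ we have
$$
\psi_n=\psi_n^h,\qquad\Phi=\Phi^h,\qquad\Delta(n)\asymp N^{m-1}(1+|y(n)|).
$$
We take $\chi^*=\chi$ and
$$
\omega(n)=\|\psi_n\|\exp\bigl(U(y(n))-U(y(n_0))\bigr),\qquad U(y)=b\int_0^y\log^+\frac{\kappa'N}{1+|y'|}\,dy' .
$$
The function $U$ is nondecreasing, and its oscillation is at most $2b\kappa'N$. On $\cB$, the value of $\varrho$ changes from $2N$ to $2N'$ when $N$ is replaced by $N'$. Hence $\|\psi_n\|'\le(1+\kappa)^{-g(n)}\|\psi_n\|$. Since $g(n)\ge bl\ge cbN$ on $\cB(n_0)$, \eqref{a} holds if $\kappa'$ is small.

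We claim that, for small $\kappa'$,
\begin{equation}\label{mod}
\omega(n+\nu)\,e^{\chi(\dg\nu)}\le\omega(n)\,|\psi^h_\nu|_h\qquad(\nu\in\Sigma;\ n,\,n+\nu\in\cB(n_0)).
\end{equation}
We may assume $\nu\ne0$. By Lemma~\ref{weight}(iii) and the linearity of $\Phi^h$, it suffices to show that
$$
U(y+y(\nu))-U(y)\le g(\nu)\log\frac N{2\dg\nu}.
$$
This is clear if $y(\nu)\le0$. Otherwise let $\nu_2$ be the second coordinate of $\nu$. Then $0<y(\nu)\le\nu_2$, $\dg\nu\le C\nu_2$ and $g(\nu)\ge b\nu_2$. The left side is at most
$$
2b\int_0^{\nu_2/2}\log^+\frac{\kappa'N}{y'}\,dy'\le b\nu_2\Bigl(1+\log^+\frac{2\kappa'N}{\nu_2}\Bigr)\le b\nu_2\log\frac N{2\dg\nu},
$$
because $\dg\nu\le N/6$ and $\kappa'$ is small. This proves \eqref{mod}.

\medskip\noindent\textbf{Step 4.} We prove \eqref{b}. First omit from \eqref{lin} the terms with $g(\nu)<0$. What remains is an operator $\sum_{j+\alpha\le m}f_{j,\alpha}\vartheta^j[\theta_x]_\alpha$, where $f_{j,\alpha}+c_{j,\alpha}(0)$ lies in $\cR_1$ and has norm at most $C\varepsilon$. This operator multiplies $\psi_n$ by $\sum f_{j,\alpha}A_{j,\alpha}$.

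We have $W_n=kS_h$ and $l=\xi_hk+y$, where $y=y(n)$. So this factor is a polynomial of degree at most $m$ in $(k,y)$. Each of its coefficients is a constant plus an element of $\cR_1$ of norm at most $C\varepsilon$, and the constant parts together give $\tL(n)$. The coefficient of $k^m$ is $\cE_h(v,S_h)\in\cR_N$, and its product with $\psi_n$ is $\equiv0$. Every other monomial in $(k,y)$ is at most $CN^{m-1}(1+|y|)$ in modulus.

Thus this part of $\cP\psi_n$ is $\equiv(\tL(n)+E)\psi_n$, with $E\in\cR_1$ and $|E|_h\le\|E\|\le C\varepsilon\Delta(n)$. We expand $E$ in the basis $\psi^h_\nu$ and apply \eqref{mod}. This gives the bound \eqref{b} for this part.

Now take a term of \eqref{lin} with $\nu=(q,-\beta)$ and $g(\nu)<0$. It maps $\psi_n$ to $E'\psi^h_{n+\nu}$, where
$$
E'=G_{j,\alpha,\nu}\exp(-qS_h)A_{j,\alpha},\qquad|E'|_h\le CN^{j+\alpha}.
$$
We may assume $\dg{n+\nu}<N'$. Since $y(\nu)\le-\beta$, Lemma~\ref{weight}(ii) and the definition of $U$ give
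$$
\omega(n+\nu)\le C\varepsilon N^{-g(\nu)}\bigl((1+|y|)/N\bigr)^{b\beta}\omega(n).
$$
We apply \eqref{mod} at the point $n+\nu$ and use $\chi(\dg\nu+d)\le C+\chi(d)$. The contribution of this term to \eqref{b} is then at most
$$
C\varepsilon N^{m-1}N^{\mu}\bigl((1+|y|)/N\bigr)^{b\beta}\omega(n),\qquad\mu=[\,j+\alpha-m+1-g(\nu)\,]_+ .
$$
By \eqref{nu} we have $\mu\le1$ and $j+\alpha\le m-1$. The latter gives $\mu\le-g(\nu)\le b\beta$. As $1+|y|\le CN$, the contribution is at most $C\varepsilon N^{m-1}(1+|y|)^\mu\omega(n)\le C\varepsilon\Delta(n)\omega(n)$.

\medskip\noindent\textbf{Step 5.} It remains to prove \eqref{c}. On $\cB(n_0)$ we have $\Delta/|\tL|\le C\max\{1,|y_h|^{-1}\}$ and $|y_h|\ge N^{-\tau_1}$. For $j\in\BN$, say that a point is of class $j$ if
$$
\Omega(2^{j+1})^{-2\tau_1}\le|y_h|<\Omega(2^j)^{-2\tau_1}.
$$
At a point of no class, $\Delta/|\tL|\le C$. If class $j$ is not empty, then $2^j\le\Omega(2^j)<N^{1/2}$. For two distinct points $n,n'$ of this class, Lemma~\ref{zeros}(iii) gives
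$$
|y(n'-n)|\le2\Omega(2^j)^{-2\tau_1}+C/N<\Omega(2^j)^{-1}.
$$
By the definition of $\Omega$ this forces $|k'-k|>2^j$, and hence $|\dg{n'-n}|>2^j$.

Therefore, apart from the first one, a chain has at most $2^{-j}\sum_i\min\{\dg{n_i-n_{i-1}},2^j\}$ points of class $j$. At each of them $\log|y_h|^{-1}\le2^j\delta_j$. Summing over $j$, these points contribute at most $\sum_i\chi(\dg{n_i-n_{i-1}})$ to $\sum\log|y_h|^{-1}$. The first points of the classes contribute at most $C\log^2N$. This proves \eqref{c}.
\end{proof}

\subsection{On the linearized eikonal equation}

The linearization of $\cE_h$ with respect to $S_h$ is the vector field
$$
\cX_h=a_1\theta_t+a_2\theta_x,\qquad(a_1,a_2)=(\nabla\mathfrak p_v)(1+\theta_tS_h,\ \xi_h+\theta_xS_h).
$$
The constant term of $(a_1,a_2)$ is $\nabla L^\circ(1,\xi_h)=Q_h'(\xi_h)(-\xi_h,1)$, which is nonzero by (S). The remaining part has norm at most $C\varepsilon$.

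\begin{lemma}\label{eik}
For $f\in\cR_N$ there is a linear combination $\varphi_h$ of the $\psi_n$ with $n\in\Sigma$ and $N\le\dg n<N'$, such that $\cX_h\varphi_h\equiv f$ and $\|\varphi_h\|'\le C\Omega(2N)\|f\|'$.
\end{lemma}

\begin{proof}
Put $y=l-\xi_hk$, so that $|y|\ge1/\Omega(2N)$. We have
$$
\cX_h\psi_n=\bigl(a_1(k+\theta_tW_n)+a_2(l+\theta_xW_n)\bigr)\psi_n.
$$
If $n\in\cZ_h(1)$, Euler's identity turns this into $(mk\cE_h+ya_2)\psi_n\equiv ya_2\psi_n$. If $n\notin\cZ_h(1)$, then $|y|\ge cN$, and we use Lemma~\ref{act}(i). In both cases
$$
\cX_h\psi_n\equiv Q_h'(\xi_h)\,y\,(\psi_n+\psi_n^\sharp),\qquad\psi_n^\sharp\in\cR_N,\quad\|\psi_n^\sharp\|'\le C\varepsilon\|\psi_n\|' .
$$
A Neumann series on $\cR_N/\cR_{N'}$ completes the proof.
\end{proof}

\subsection{Completion of the proof}\label{s44}

\noindent\textbf{The inductive step.} Let $(v,S,r)$ be an approximation of order $N$. Apply Proposition~\ref{linear} to $f=-\cF(v)$, whose norm is at most $C$, and put $v'=v+\Pi\varphi$. Then $Z(v')-Z(v)\in\cR_{N-m}$. The projection $\Pi$ commutes with $\vartheta$ and $\partial_x$. So Lemma~\ref{comp}(iii) and Lemma~\ref{act}(iii), with $\nu=(0,-\alpha)$, give
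$$
\|Z(v')-Z(v)\|'\le r^{-m}\Theta_N .
$$
Terms quadratic in this increment are $\equiv0$. Hence $\cF(v')\equiv\cF(v)+\cP\varphi\equiv0$.

For the same reason, $\cE_h(v',S_h)$ is $\equiv$ to a series with $\|\cdot\|'$-norm at most $r^{-m}\Theta_N$. It also lies in $\cR_N$: by \eqref{symb}, the coefficients of $\mathfrak p_{v'}-\mathfrak p_v$ have degree at least $K(m+1)+N-2m\ge N$. Apply Lemma~\ref{eik} to $f\equiv-\cE_h(v',S_h)$ and put $S'_h=S_h+\varphi_h$. Then $\cE_h(v',S'_h)\equiv0$.

The increments of all the series in \eqref{M} lie in $\cR_{N/2}$. By the above and Lemma~\ref{act}(i), their total $\|\cdot\|'$-norm is at most $Y=r^{-m}\Theta_N\Omega(2N)$. If we replace $r$ by $r(NY/\varepsilon)^{-2/N}$, this total becomes at most $\varepsilon/N$. We then apply Lemma~\ref{comp}(ii) with $\lambda=1/N$, and put
$$
r'=r\,(NY/\varepsilon)^{-2/N}e^{-1/N}.
$$
In the norm associated with $(S',N',r')$, the quantity \eqref{M} for $(v',S')$ is at most $M+\varepsilon/N$. Moreover
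\begin{equation}\label{rad}
\log\frac1{r'}\le\Bigl(1+\frac{2m}N\Bigr)\log\frac1r+\frac CN\log\frac{N\Theta_N\Omega(2N)}\varepsilon .
\end{equation}

\noindent\textbf{The initial step.} Put $N_i=(1+\kappa)^iN_0$. We take $N_0$ so large that all the above applies and $\sum_i1/N_i\le1/2$. Let $v$ be the sum of the terms of $\hat v$ of degree less than $N_0$. Then $\cF(v)\in\cR_{N_0}$. Since $\xi_h$ is irrational for $h\in\cH_1$, we have $l-\xi_hk\ne0$ on $\Sigma\setminus\{0\}$. So we can determine, degree by degree, finite sums $S_h\in\cR_1$ with $\cE_h(v,S_h)\in\cR_{N_0}$.

Consider first the norm associated with $(0,N_0,r)$. Each monomial of $\cR$ is either some $\psi_n$ or a product $\psi_{(k,0)}\psi_{(0,l)}$, and $\|x^l\|\le(Cr)^ll^{-bl}$. By Lemmas~\ref{rows} and~\ref{prod}, the sum in \eqref{M}, taken in this norm, tends to $0$ with $r$. By Lemma~\ref{comp}(ii), the same is true in the norm associated with $(S,N_0,r)$. So there is an approximation of order $N_0$ with $M\le\varepsilon/2$.

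\medskip\noindent\textbf{Conclusion.} We obtain approximations $(v_i,S_i,r_i)$ of all orders $N_i$. By (B) and the form of $\Theta_N$, the last term of \eqref{rad} is summable along the sequence $N_i$. Hence $\inf r_i>0$.

The $v_i$ converge formally to a solution of $\cF(v)=0$, which must be $\hat v$. By \eqref{M} and Lemma~\ref{comp}(i) we have $|v_i|_0\le C$. Lemma~\ref{weight}(i) now gives $|\hat v_n|\le C_1^{\dg n+1}\dg n^{g(n)}$ for some $C_1$. Since $\dg n^k\le k!\,e^{\dg n}$ and $\dg n^l\le l!\,e^{\dg n}$, we conclude that $\hat v\in G\{t,x\}_{(s,\sigma)}$. Together with Lemma~\ref{rows}, this proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{opt}}\label{s5}

\subsection{Some lemmas}

Let $\mathcal A$ be the Banach space of series in $\BC[[t,x]]$ with absolutely summable coefficients. Let $V(k,l)$ be a polynomial whose exponents lie in $\cN_0\cap I_m$. For $(f,g_0,g_1,\zeta)\in\mathcal A^3\times\BC$ consider
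\begin{equation}\label{fam}
L(\theta_t,\theta_x)u=tf+\zeta V(\theta_t,\theta_x)(xu)+tg_0u+tg_1\theta_x^mu .
\end{equation}
This is an equation \eqref{eq} with indicial polynomial $L$ and $\sigma_0=1$. The next lemma uses polynomial dependence on parameters in the manner of Ilyashenko and P\'erez-Marco; see \cite{PM}.

\begin{lemma}\label{baire}
If $L$ is of convergent type, there is $C_0=C_0(L,V)$ such that $|u_{k,l}|\le C_0^{k+l}$ whenever $f,g_0,g_1,\zeta$ have norm at most $1$.
\end{lemma}

\begin{proof}
By the recurrence, $u_{k,l}$ is a continuous polynomial of degree at most $k+l$ on $\mathcal A^3\times\BC$. For $C\in\BN^*$, the set where $|u_{k,l}|\le C^{k+l}$ for all $(k,l)$ is closed, and these sets cover the space. By Baire's theorem one of them contains a ball. Cauchy's inequalities on the complex lines through its centre extend the bound, with a larger constant, to any bounded set.
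\end{proof}

\begin{lemma}\label{saddle}
Let $R_N$ be rational functions of bounded degree which converge uniformly near $0$, as $N\to\infty$, to a holomorphic function $R$. Suppose that $R$ is real on the real axis, $R(0)=1$ and $R'(0)<0$. Define $a_l$ by $a_0=1$ and $a_l=R_N(l/N)a_{l-1}$. Then for every small $\delta>0$,
$$
\Bigl|\sum_{|l|\le\delta N}a_l\Bigr|=e^{o(N)}.
$$
\end{lemma}

\begin{proof}
Write $R_N(y)=R_N(0)\prod(1-y/\zeta)^{\pm1}$, where all $|\zeta|$ exceed a fixed $y_0>0$. For a single factor $1-y/\zeta$, the recurrence is solved by
$$
\frac{\Gamma(l+1-N\zeta)}{\Gamma(1-N\zeta)(-N\zeta)^l}\quad(\operatorname{Re}\zeta\le0),\qquad\frac{\Gamma(N\zeta)}{\Gamma(N\zeta-l)(N\zeta)^l}\quad(\operatorname{Re}\zeta>0).
$$
By Stirling's formula, $a_l=a(l)$ with $a(z)=\exp(NE_N(z/N))$. Here the $E_N$ are holomorphic on $|y|\le y_0/2$ and converge uniformly to $E(y)=\int_0^y\log R$. Take $\delta$ so small that $|E'|\le1$ and $\operatorname{Re}E''<0$ on $|y|\le2\delta$.

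Let $\pm z_N$ be the half-integers which bound the range of summation. Let $C_\pm$ be the paths from $-z_N$ to $z_N$ through the corners $-z_N\pm\ii\delta N$ and $z_N\pm\ii\delta N$. The residue theorem gives
$$
\sum_{|l|\le\delta N}a_l=\int_{-z_N}^{z_N}a(z)\,dz+\sum_\pm\int_{C_\pm}\frac{a(z)\,dz}{e^{\mp2\pi\ii z}-1}.
$$
On $C_\pm/N$ we have $\operatorname{Re}E(y)-2\pi|\operatorname{Im}y|\le E(\operatorname{Re}y)-|\operatorname{Im}y|\le-c$. So the last two integrals are exponentially small.

The function $E_N$ has a critical point $y_N\to0$, and $E_N(y_N)\to0$. In the first integral we translate the segment by $Ny_N$, at an exponentially small cost. On the new segment, $\operatorname{Re}(E_N(y_N+y)-E_N(y_N))\le-cy^2$. By dominated convergence, the integral is asymptotic to $\exp(NE_N(y_N))\sqrt{2\pi N/|R'(0)|}$.
\end{proof}

\subsection{Proof of (i)}

\noindent\textbf{Step 1: condition (P).} Suppose that $P_p(k_0)=0$ with $k_0\in\BN^*$. Then $\deg L(k_0,\cdot)<\alpha_p$. In \eqref{fam} take $V=l^{\alpha_p}$, $\zeta=1$, $f=t^{k_0-1}$ and $g_0=g_1=0$. We get $|u_{k_0,l}/u_{k_0,l-1}|=l^{\alpha_p}/|L(k_0,l)|\to\infty$. So $u$ diverges, a contradiction.

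\medskip\noindent\textbf{Step 2: the bound \eqref{cremer}.} For large $q$, let $q'$ be the integer nearest to $\lambda q$. Take $\zeta=0$, $g_0=0$ and $tf=tg_1=t^{q'}x^q$. Then $u=\sum_{i\ge1}U_i(t^{q'}x^q)^i$, with $U_1\ne0$ and
$$
L(iq',iq)U_i=((i-1)q)^mU_{i-1}\qquad(i\ge2).
$$
Hence $|U_i|^{1/i}\to q^m/|L^\circ(q',q)|\in(0,\infty]$. By Lemma~\ref{baire} this limit is at most $C_0^{q+q'}$. Since $|L^\circ(q',q)|\le Cq^{m-1}|q'-\lambda q|$, we obtain \eqref{cremer} for large $q$. In particular $\lambda$ is irrational, and so \eqref{cremer} holds for all $q$.

\medskip\noindent\textbf{Step 3: a test equation for (S).} Suppose that $\xi>0$ is a multiple root of the polynomial $Q=Q_i$ of a bounded side $\Gamma=\Gamma_i$. Write $\gamma=\gamma_i=a/d$ in lowest terms, and let $e_\Gamma$ be the value of $j+\gamma\alpha$ on $\Gamma$. The polynomial
$$
L^\Gamma(k,l)=-\sum_{\Lambda_0\cap\Gamma}c_{j,\alpha}(0)k^jl^\alpha=k^{e_\Gamma}Q(l/k^\gamma)
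$$
is a monomial times a binary form in $(k^a,l^d)$. This form is divisible by $(l^d-\xi^dk^a)^2$. Hence
$$
V_0(k,l)=L^\Gamma(k,l)\,l^{2d}\,(l^d-\xi^dk^a)^{-2}
$$
is a polynomial with exponents in $\Gamma\cap I_m$. We take $V(k,l)=V_0(k,l+\ii)$. The roots of $V_0(k,\cdot)$ are fixed multiples of $k^\gamma$, so $|V(k,l)|\ge c$ for large $k$ and all real $l$.

Fix $M_0\in\BN^*$ so large that $\xi$ is the only zero of $Q$ between $\xi(1+1/M_0)^{-\gamma}$ and $\xi(1+1/M_0)^\gamma$. For $M,q\in\BN^*$ and $0\le i\le M$ put
$$
k_i=(M_0M+i)q,\qquad N=k_0^\gamma,\qquad\xi_i=\xi(k_i/k_0)^\gamma,\qquad l_0=\lfloor\xi_0N\rfloor,\qquad l_{M+1}=\lfloor\xi_MN\rfloor .
$$
The interval $[\xi_0,\xi_M]$ depends neither on $M$ nor on $q$. We fix $M$ and let $q\to\infty$.

In \eqref{fam} take $tf=t^{k_0}x^{l_0}$, $tg_0=t^q$, $g_1=0$ and $\zeta=1$. With $R_i(l)=V(k_i,l)/L(k_i,l)$, the recurrence gives
\begin{equation}\label{paths}
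u_{k_M,l_{M+1}}=\sum_{l_0\le l_1\le\dots\le l_M\le l_{M+1}}\ \prod_{i=0}^M\Bigl(\frac1{L(k_i,l_i)}\prod_{l_i<l\le l_{i+1}}R_i(l)\Bigr).
\end{equation}

\noindent\textbf{Step 4: the size of the terms.} The polynomials $k_0^{-e_\Gamma}L(k_i,Ny)$ and $k_0^{-e_\Gamma}V(k_i,Ny)$ converge locally uniformly in $y\in\BC$ to $L^\Gamma(k_i/k_0,y)$ and $V_0(k_i/k_0,y)$. These limits have no zero on $[\xi_0,\xi_M]$ other than $\xi_i$. The second limit divided by the first is
$$
\rho_i(y)=y^{2d}(y^d-\xi_i^d)^{-2}.
$$
By Hurwitz's theorem, near $\xi_i$ each of the two polynomials is a product of boundedly many linear factors and a factor bounded above and below. The boundedly many integers $l$ within distance $1$ of a zero contribute $O(\log N)$ to $\sum|\log|R_i(l)||$, by (D) and the lower bound for $V$. The other integers with $|l/N-\xi_i|\le\epsilon$ contribute $O(N\epsilon\log(1/\epsilon))$. Away from $\xi_i$ we have ordinary Riemann sums.

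Hence, uniformly, the term of \eqref{paths} with $l_i=Ny_i$ has modulus $\exp(N\mathcal J(y_1,\dots,y_M)+o(N))$, where
$$
\mathcal J(y_1,\dots,y_M)=\sum_{i=0}^M\int_{y_i}^{y_{i+1}}\log\rho_i(y)\,dy\qquad(y_0=\xi_0,\ y_{M+1}=\xi_M).
$$
At a given $y$, the largest $\rho_i$ is the one for which $\xi_i^d$ is nearest to $y^d$. So $\mathcal J$ attains its maximum $\mathcal J_*$ only at the point given by $(y_i^*)^d=(\xi_{i-1}^d+\xi_i^d)/2$. Moreover
\begin{equation}\label{J}
\mathcal J_*=\int_{\xi_0}^{\xi_M}\max_i\log\rho_i(y)\,dy\ge(\xi_M-\xi_0)\log(cM^2),
\end{equation}
with $c$ independent of $M$.

\medskip\noindent\textbf{Step 5: absence of cancellation.} Fix a small $\delta>0$ and put $l_i^*=\lfloor Ny_i^*\rfloor$. The terms of \eqref{paths} in which some $|l_i-l_i^*|>\delta N$ add up to $O(e^{N(\mathcal J_*-\delta')})$ for some $\delta'>0$.

In the remaining terms the inequalities between the $l_i$ hold automatically. So their sum equals the term with all $l_i=l_i^*$, multiplied by $\prod_{i=1}^M\sum_{|l|\le\delta N}a^{(i)}_l$. Here $a^{(i)}_0=1$ and
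$$
\frac{a^{(i)}_l}{a^{(i)}_{l-1}}=\frac{R_{i-1}(l_i^*+l)}{R_i(l_i^*+l)}\cdot\frac{L(k_i,l_i^*+l-1)}{L(k_i,l_i^*+l)} .
$$
As a function of $y=l/N$, this ratio converges near $0$ to $(\rho_{i-1}/\rho_i)(y_i^*+y)$. At $y=0$ the limit has value $1$ and negative derivative. Lemma~\ref{saddle} therefore gives
$$
|u_{k_M,l_{M+1}}|=\exp(N\mathcal J_*+o(N)).
$$
But $k_M+l_{M+1}\le(2+\xi_M)N$. By Lemma~\ref{baire}, $\mathcal J_*$ is bounded independently of $M$. This contradicts \eqref{J}, and (S) follows. \qed

\subsection{Proof of (ii)}

For rational $\lambda$ the assertion follows from (i). So let $\lambda$ be irrational and not a Bruno number, and put $f(x)=e^{-2\pi\ii\lambda}x+x^2$. We use two known results.
\begin{itemize}
\item Every neighbourhood of $0$ contains infinitely many periodic orbits of $f$ (Yoccoz \cite{Yo}). All but finitely many periodic orbits of $f$ are repelling (Fatou). Both facts are stated in \cite{Mi}.
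\item For $\lambda>0$, every holomorphic germ fixing $0$ with multiplier $e^{-2\pi\ii\lambda}$ is analytically conjugate to the holonomy, along a small circle in $\{x=0\}$, of a holomorphic vector field $X=\theta_t-\lambda(1+A(t,x))\theta_x$ with $A(0,0)=0$ (P\'erez-Marco--Yoccoz \cite{PY}).
\end{itemize}
Choose such an $X$ for $f$. After rescaling, $A$ is holomorphic and $|A|<1/2$ on $\{|t|,|x|<2\}$. For $g\in\mathcal A$, the equation $(X-\beta)u=tg$ is of the form \eqref{eq}, with $L=k-\lambda l-\beta$ and $\sigma_0=1$.

Suppose that its formal solution converges for all $g\in\mathcal A$ and all $\beta$ with $\operatorname{Im}\beta<0$. Apply Baire's theorem in $(\beta,g)$ and use linearity in $g$. We obtain a nonempty open set $O$ in the lower half plane and $\rho\in(0,1)$ such that $u$ is holomorphic on $\{|t|,|x|<\rho\}$ for all $\beta\in O$ and $g\in\mathcal A$.

Take a repelling periodic orbit of $f$ close to $0$, with period $q$ and multiplier $\mu$. It gives a closed real trajectory of $\ii X$,
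$$
(t(\omega),x(\omega)),\qquad t(\omega)=\tfrac\rho2e^{\ii\omega},\quad|x(\omega)|<\rho,\quad\omega\in\BR/2\pi q\BZ .
$$
As the orbit tends to $0$, we have $q\to\infty$ and $0<q^{-1}\log|\mu|\to0$. So the orbit can be chosen such that $e^{2\pi\ii\beta q}=\mu^j$ for some $\beta\in O$ and $j\in\BN^*$.

Consider the jets $u(t(\omega),x(\omega)+y)\bmod y^{j+1}$ along the trajectory. On them, $X-\beta$ acts as a periodic linear differential system of first order in $\omega$. The homogeneous system has a nonzero periodic solution, namely the one with initial value $y^j$. By the Fredholm alternative, there is a nonzero continuous linear form $\ell$ on continuous periodic jets which annihilates the range of $X-\beta$. Since $\beta\in O$, we have $\ell(t^kx^l)=0$ for all $k\ge1$ and $l\ge0$.

The trajectory has $q$ distinct points above each $t$ with $|t|=\rho/2$. By Hermite interpolation in $x$ and trigonometric approximation in $t$, the jets of $\BC[t,t^{-1},x]$ are dense. Hence there is a largest integer $k$ such that $\ell(t^k\psi)\ne0$ for some $\psi\in\BC[x]$. As $\beta\notin\BR$, the Fuchsian equation
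$$
\bigl(k-\beta-\lambda(1+A(0,x))\theta_x\bigr)\varphi=\psi
$$
has a solution $\varphi$ holomorphic in $|x|<1$. Then $(X-\beta)(t^k\varphi)=t^k\psi+t^{k+1}g$, with $g$ holomorphic on the unit bidisc. Applying $\ell$ gives $\ell(t^k\psi)=0$, a contradiction. \qed

\section{A complement}\label{s6}

Some lower bound on $L$ is needed for any theorem of Maillet type, since the solution of $L(\theta_t,\theta_x)u=t(1-t)^{-1}(1-x)^{-1}$ has the coefficients $1/L(k,l)$. If the precise orders are not required, (D) alone is sufficient.

\begin{prop}
Assume only {\rm(D)}, and put $b=m+\tau$. Then $u\in G\{t,x\}_{(1+(m+1)b,\,1+b)}$.
\end{prop}

\begin{proof}
We repeat the construction with these values of $(s,\sigma)$ and with $\cH$ replaced by the empty set. Then $\psi_n=\bx^n$, $\Phi=0$, and there is no eikonal equation. Now $g(\nu)=b\dg\nu$, so $g(\nu)\ge b$ for all shifts $\nu$ occurring in $\cP-\tL(\theta_t,\theta_x)$. Lemma~\ref{act} and (D) give, for $n\in\cB$,
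$$
\|\cP\psi_n-\tL(n)\psi_n\|\le C\varepsilon N^{m-b}\|\psi_n\|\le\tfrac12|\tL(n)|\,\|\psi_n\| .
$$
So Proposition~\ref{linear} follows from a Neumann series, without Lemma~\ref{zeros}. The argument of Section~\ref{s44} then applies unchanged.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} G. Bengel and R. G\'erard, Formal and convergent solutions of singular partial differential equations, \emph{Manuscripta Math.} 38 (1982), 343--373.
\bibitem{Br} A. D. Bruno, Analytic form of differential equations, \emph{Trans. Moscow Math. Soc.} 25 (1971), 131--288; 26 (1972), 199--239.
\bibitem{CL} S. A. Carrillo and A. Lastra, Formal Gevrey solutions -- in analytic germs -- for higher order holomorphic PDEs, arXiv:2106.12092.
\bibitem{CLT} H. Chen, Z. Luo and H. Tahara, Formal solutions of nonlinear first order totally characteristic type PDE with irregular singularity, \emph{Ann. Inst. Fourier} 51 (2001), 1599--1620.
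\bibitem{CT} H. Chen and H. Tahara, On totally characteristic type non-linear partial differential equations in the complex domain, \emph{Publ. RIMS} 35 (1999), 621--636.
\bibitem{LT} A. Lastra and H. Tahara, Maillet type theorem for nonlinear totally characteristic partial differential equations, arXiv:1810.06349.
\bibitem{Ma} E. Maillet, Sur les s\'eries divergentes et les \'equations diff\'erentielles, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1903), 487--518.
\bibitem{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.
\bibitem{PM} R. P\'erez-Marco, Total convergence or general divergence in small divisors, \emph{Comm. Math. Phys.} 223 (2001), 451--464.
\bibitem{PY} R. P\'erez-Marco and J.-C. Yoccoz, Germes de feuilletages holomorphes \`a holonomie prescrite, \emph{Ast\'erisque} 222 (1994), 345--371.
\bibitem{Sh} A. Shirai, Maillet type theorem for singular first order nonlinear partial differential equations of totally characteristic type. Part II, \emph{Opuscula Math.} 35 (2015), 689--712.
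\bibitem{Si} C. L. Siegel, Iteration of analytic functions, \emph{Ann. of Math.} 43 (1942), 607--612.
\bibitem{St} L. Stolovitch, Big denominators and analytic normal forms, with an appendix by M. Zhitomirskii, arXiv:1401.1611.
\bibitem{Ta} H. Tahara, Generalized Poincar\'e condition and convergence of formal solutions of some nonlinear totally characteristic equations, \emph{Tokyo J. Math.} 39 (2017), 863--883.
\bibitem{Yo} J.-C. Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques, \emph{Ast\'erisque} 231 (1995), 3--88.
\bibitem{Y1} M. Yoshino, Divergent formal solutions to Fuchsian partial differential equations, \emph{J. Math. Soc. Japan} 40 (1988), no.~1.
\bibitem{Y2} M. Yoshino, Convergent and divergent solutions of singular partial differential equations with resonance or small denominators, \emph{Publ. RIMS} 43 (2007), 923--943.
\end{thebibliography}
\end{document}
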